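\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\da}{\dim_{\mathrm{A}}}
\newcommand{\dl}{\dim_{\mathrm{L}}}
\newcommand{\Ord}{\mathcal{O}}
\allowdisplaybreaks

\title{Assouad type dimensions and sharp measures for self-affine sponges without a coordinate ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give explicit formulae for the Assouad and lower dimensions of every self-affine sponge with separated principal projections. This class contains all Bara\'nski sponges in all dimensions. We also show that each such sponge carries a measure which is sharp for both dimensions at once, even if its pieces touch, answering a question of Fraser and Howroyd. The measure comes from an endpoint version, valid for arbitrary compact sets, of theorems of Vol'berg--Konyagin and Bylund--Gudayol. Finally, we answer a question of Fraser and Kolossv\'ary on Bernoulli measures and treat a class of sponges with overlapping projections.
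\end{abstract}

\section{Introduction}

The Assouad and lower dimensions describe the thickest and the thinnest parts of a set. For the classical self-affine carpets in the plane they were found by Mackay \cite{mackay} and Fraser \cite{fraser}. Fraser and Howroyd \cite{FH} passed to higher dimensions by treating Bedford--McMullen sponges. Their formulae were extended to Lalley--Gatzouras sponges by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, and by Howroyd \cite{howroyd}, who also allowed coordinates with equal contraction ratios. In all of these higher dimensional results the maps must agree on which coordinates are contracted most strongly. The sponges modelled on Bara\'nski's carpets \cite{baranski} need not have such a \emph{coordinate ordering}, and their dimensions were asked for in \cite[Question 4.3]{FH}. Kolossv\'ary \cite{kolossvary} has computed their box dimension. Fraser and Kolossv\'ary \cite{FK} studied the Assouad and lower dimensions of their Bernoulli measures, and showed that these measures cannot in general detect the Assouad dimension of the set. As far as we know, the Assouad and lower dimensions of the sets themselves have remained open in dimension three and higher.

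We compute both dimensions with no ordering assumption. Instead of using one measure on the sponge, we attach finitely many measures to each approximate cube, one for each order in which the coordinates can reach a given scale. The upper estimates use the order at the \emph{small} scale, and the lower estimates use the order at the \emph{large} scale. This avoids having to follow the changes of order in between, and it loses nothing in the exponent.

Because nothing is lost, we can also settle \cite[Question 4.1]{FH}, which asks whether a sponge always carries a sharp measure. This was open even for Bedford--McMullen carpets, some of which have no doubling Bernoulli measure \cite{LWW}. We prove that, on any compact set, local measures of the kind just described can be combined into a single doubling measure with the same exponents.

\subsection{Assouad dimension and lower dimension}

We use the maximum norm on $\mathbb{R}^d$, and balls are closed. Let $N_r(E)$ be the least number of sets of diameter at most $r$ needed to cover $E$, and let $F\subseteq[0,1]^d$ be non-empty and compact. The \emph{Assouad dimension} $\da F$ is the infimum of the $s\ge0$, and the \emph{lower dimension} $\dl F$ is the supremum of the $t\ge0$, for which there is $C\ge1$ with
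\[
C^{-1}(R/r)^t\le N_r(B(x,R)\cap F)\le C(R/r)^s\qquad(x\in F,\ 0<r<R\le1).
\]
We call a Borel probability measure $\mu$ with support $F$ \emph{$(t,s)$-homogeneous} if for some $C\ge 1$
\begin{equation}\label{hom}
C^{-1}\left(\frac Rr\right)^t\le\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C\left(\frac Rr\right)^s\qquad(x\in F,\ 0<r<R\le1).
\end{equation}
This forces $t\le\dl F$ and $s\ge\da F$. In the other direction, Vol'berg and Konyagin \cite{VK} realised every $s>\da F$, and Bylund and Gudayol \cite{BG} realised any such $s$ together with any $t<\dl F$. The endpoint $s=\da F$ cannot always be reached, see \cite[Theorem 4]{VK} and \cite{KL}. We call $\mu$ \emph{sharp} if it is $(\dl F,\da F)$-homogeneous.

\subsection{Self-affine sponges}

Let $\{S_i\}_{i\in D}$ be a finite family of at least two distinct affine maps of $[0,1]^d$ into itself, whose linear parts are diagonal with diagonal entries in $(-1,1)\setminus\{0\}$. The \emph{sponge} $K$ is the non-empty compact set with $K=\bigcup_iS_i(K)$. For a finite word $w=i_1\cdots i_n$ put $S_w=S_{i_1}\circ\cdots\circ S_{i_n}$. The coding map $\tau\colon D^{\mathbb N}\to K$ is given by $\tau(\omega)=\lim_nS_{\omega|n}(0)$, where $\omega|n=\omega_1\cdots\omega_n$.

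We may assume that $K$ is not contained in a face of the cube. Indeed, if $K\subseteq\{x_j=0\}$, say, then we replace $[0,1]$ by $[-1,1]$ in that coordinate and rescale, which affects none of the conditions below. The projection of $K$ to each axis is infinite or a single point, so it then meets $(0,1)$. Concatenating one suitable word for each axis gives a word $w_*$ with
\begin{equation}\label{interior}
S_{w_*}([0,1]^d)\subseteq(0,1)^d.
\end{equation}

As in \cite{howroyd}, we put two coordinates in the same \emph{block} if every $S_i$ contracts them by the same ratio. Label the blocks $1,\dots,m$. For a set $I$ of blocks, let $\pi_I$ be the projection onto those coordinates, let $X_I=\pi_I[0,1]^d$, and let $S_w^I$ be the map induced by $S_w$ on $X_I$. For a single block $l$, the map $S^l_w$ is a similarity, whose ratio we denote by $\lambda_l(w)$. Put
\[
\chi(w)=(-\log\lambda_1(w),\dots,-\log\lambda_m(w)),\qquad
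\Gamma=\Big\{\sum_{i\in D}a_i\chi(i):a_i\ge0\Big\}.
\]

\begin{defn}
An ordering $\sigma=(\sigma_1,\dots,\sigma_m)$ of the blocks is \emph{admissible} if there are non-zero vectors $v^1,\dots,v^m\in\Gamma$ such that
\[
(v^l+v^{l+1}+\cdots+v^m)_{\sigma_l}=1\qquad(l=1,\dots,m).
\]
We write $\Ord$ for the set of admissible orderings, and $I_l^\sigma=\{\sigma_1,\dots,\sigma_l\}$.
\end{defn}

Thus, along some path with directions in $\Gamma$, the blocks reach a common level at distinct times, $\sigma_m$ first and $\sigma_1$ last. Admissibility is a linear programming condition on the ratios. It is a strict version of the constraints used in \cite{kolossvary}.

If some $v\in\Gamma$ has $v_{\sigma_1}<\cdots<v_{\sigma_m}$, we call $\sigma$ a \emph{Lyapunov ordering}. Such an ordering is admissible, since the $v^l$ can be taken to be multiples of $v$. The converse holds for $m\le3$ (when $m=3$, take $v=v^2+v^3$), but not for $m=4$, see Section \ref{example}.

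\begin{defn}
A set $I$ of blocks is \emph{separated} if the boxes $S_i^I(X_I)$ and $S_j^I(X_I)$ have disjoint interiors whenever $S^I_i\ne S^I_j$. It is \emph{strongly separated} if these boxes are disjoint. The sponge has \emph{separated principal projections} if $I_l^\sigma$ is separated for all $\sigma\in\Ord$ and $1\le l\le m$.
\end{defn}

This is the separation of principal projections condition of \cite{FK,kolossvary}, imposed only on blocks and only for admissible orderings. It holds for Bedford--McMullen and Lalley--Gatzouras sponges. It also holds for all \emph{Bara\'nski sponges}, that is, when the distinct maps induced on each axis send $(0,1)$ to disjoint intervals.

For $\sigma\in\Ord$, $1\le l\le m$ and $i\in D$, the \emph{fibre} of $i$ is the set of distinct similarities
\begin{equation}\label{fibre}
\big\{S_j^{\sigma_l}: j\in D \text{ and } S_j^{\sigma_k}=S_i^{\sigma_k}\text{ for all }k<l\big\}.
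\end{equation}
Let $s_l^\sigma(i)\ge 0$ be its similarity dimension, so the $s_l^\sigma(i)$-th powers of the ratios of these maps sum to $1$.

\section{Results}

Our first result contains \cite[Theorem 2.1]{FH}, the formulae of \cite{DFSU,howroyd}, and those of \cite{fraser} for Bara\'nski carpets.

\begin{thm}\label{main}
If $K$ has separated principal projections, then
\[
\da K=\max_{\sigma\in\Ord}\ \sum_{l=1}^m\max_{i\in D}s_l^\sigma(i)
\qquad\text{and}\qquad
\dl K=\min_{\sigma\in\Ord}\ \sum_{l=1}^m\min_{i\in D}s_l^\sigma(i).
\]
\end{thm}

Under a coordinate ordering, $\Ord$ has one element. For a Bedford--McMullen sponge on an $n_1\times\cdots\times n_d$ grid with $n_1<\cdots<n_d$, the number $s_l^\sigma(i)$ is the logarithm to base $n_l$ of the size of the fibre, and we recover the formulae of \cite{FH}. At the other extreme, if $(1,\dots,1)$ is an interior point of $\Gamma$, then all $m!$ orderings are admissible.

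The next theorem removes both the very strong separation condition and the coordinate ordering from \cite[Theorem 2.3]{FH}.

\begin{thm}\label{sharp}
Every sponge with separated principal projections carries a sharp measure.
\end{thm}

In particular, such a sponge is Ahlfors regular if and only if $\dl K=\da K$. Theorem \ref{sharp} rests on a general criterion. Consider the following conditions on a compact set $F\subseteq[0,1]^d$.

\begin{itemize}
\item[$(\mathrm A_s)$] There is $C\ge1$ such that for each $x\in F$ and $0<R\le1$, some Borel probability measure $\alpha$ on $F$ satisfies $\alpha(B(y,r))\ge C^{-1}(r/R)^s$ for all $y\in F\cap B(x,R)$ and $0<r\le R$.
\item[$(\mathrm L_t)$] There is $C\ge1$ such that for each $x\in F$ and $0<R\le1$, some Borel probability measure $\beta$ on $F\cap B(x,R)$ satisfies $\beta(B(y,r))\le C(r/R)^t$ for all $y\in F$ and $0<r\le R$.
\end{itemize}

These measures need not be doubling, and the measures for different balls need not be related.

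\begin{thm}\label{criterion}
Let $0\le t\le s<\infty$. A non-empty compact set $F\subseteq[0,1]^d$ is the support of a $(t,s)$-homogeneous measure if and only if it satisfies $(\mathrm A_s)$ and $(\mathrm L_t)$.
\end{thm}

Admissible orderings also govern Bernoulli measures. Let $p=(p_i)_{i\in D}$ be a strictly positive probability vector, and let $\mu_p=p^{\mathbb N}\circ\tau^{-1}$. Write $p_I(i)$ for the sum of the $p_j$ with $S_j^I=S_i^I$, so $p_\emptyset=1$, and put
\[
e_l^\sigma(i)=\frac{\log\big(p_{I_l^\sigma}(i)/p_{I_{l-1}^\sigma}(i)\big)}{\log\lambda_{\sigma_l}(i)}.
\]

\begin{thm}\label{bernoulli}
Suppose that $I_l^\sigma$ is strongly separated for all $\sigma\in\Ord$ and $1\le l\le m$. Then $\mu_p$ satisfies \eqref{hom} with
\[
s=\max_{\sigma\in\Ord}\sum_{l=1}^m\max_{i\in D}e_l^\sigma(i),\qquad
t=\min_{\sigma\in\Ord}\sum_{l=1}^m\min_{i\in D}e_l^\sigma(i),
\]
and with no smaller $s$ or larger $t$.
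\end{thm}

Fraser and Kolossv\'ary \cite[Theorem 2.5]{FK} gave upper and lower bounds for these optimal exponents, which agree when $d\le3$. Theorem \ref{bernoulli} and Section \ref{example} answer \cite[Question 2.6]{FK}, which concerns the remaining cases.

Finally we allow the projections to overlap, as in the carpets of Feng and Wang \cite{FW}. For a block $l$, let $l^c$ be the set of the other blocks. Let $W_l(\delta)$ be the set of words $w$ with $\lambda_l(w)\le\delta$ which have no proper prefix with this property. Put
\[
Z_l(\delta)=\max_{\zeta\in X_{l^c}}\#\{w\in W_l(\delta):\zeta\in S_w^{l^c}(X_{l^c})\},\qquad
\Delta_l=\limsup_{\delta\to0}\frac{\log Z_l(\delta)}{-\log\delta}.
\]
Thus $\Delta_l$ measures the largest slice parallel to block $l$.

\begin{thm}\label{overlap}
Suppose that $m\ge2$, that the boxes $S_i((0,1)^d)$ are pairwise disjoint, and that $(1,\dots,1)$ is an interior point of $\Gamma$. Then
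\[
\da K=\max_{1\le l\le m}\big(\da\pi_{l^c}K+\Delta_l\big).
\]
\end{thm}

In the plane, the condition on $\Gamma$ says that one map contracts more horizontally and another contracts more vertically. The complementary, weakly dominated, planar case is covered by work of Anttila and Rutar \cite{AR}, following \cite{FJ,FR}. Unlike Theorem \ref{main}, this formula is not in closed form.

\section{Proofs}

After some preparation, we prove the four inequalities in Theorem \ref{main} in Sections \ref{upperA}--\ref{upperL}. Theorems \ref{sharp} and \ref{criterion} are proved in Section \ref{sharpproof}, and the other two theorems in Sections \ref{bernproof} and \ref{overproof}. Unless we say otherwise, the constants implied by $\lesssim$, $\asymp$ and $O(1)$ depend only on the maps $S_i$. Through Section \ref{upperL} we assume that $K$ has separated principal projections, and we write
\[
\overline s(\sigma)=\sum_l\max_is_l^\sigma(i),\qquad \underline s(\sigma)=\sum_l\min_is_l^\sigma(i),\qquad \lambda=\min_{l,i}\lambda_l(i).
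\]

\subsection{Approximate cubes and their orderings}

Let $\omega\in D^{\mathbb N}$ and $0<r\le1$. Let $L_l(\omega,r)$ be the least $n\ge0$ with $\lambda_l(\omega|n)\le r$, and for $n\ge1$ put
\[
J_n=\{l:L_l(\omega,r)\ge n\},\qquad E_n=\{i\in D:S_i^{J_n}=S_{\omega_n}^{J_n}\}.
\]
The \emph{approximate cube} of scale $r$ containing $\omega$, and its \emph{box}, are
\[
Q=Q(\omega,r)=\prod_{n\ge1}E_n,\qquad \widehat Q=\prod_{l=1}^mS^l_{\omega|L_l(\omega,r)}(X_l).
\]
The numbers $L_l$, the sets $J_n$ and $E_n$, and the box are the same for all $\omega\in Q$. The cubes of scale $r$ therefore partition $D^{\mathbb N}$, and the partitions refine as $r$ decreases. We have $\tau(Q)\subseteq\widehat Q$, and the sides of $\widehat Q$ lie in $(\lambda r,r]$. We say that $Q$ is \emph{$\sigma$-ordered} if $L_{\sigma_1}\ge\cdots\ge L_{\sigma_m}$. In that case every $J_n$ is one of $I_0^\sigma=\emptyset,I_1^\sigma,\dots,I_m^\sigma$.

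Let $\gamma\colon[0,\infty)\to\mathbb R^m$ be the linear interpolation of $n\mapsto\chi(\omega|n)$. Each $\gamma_l$ is strictly increasing, and its inverse $T_l$ satisfies $L_l(\omega,e^{-u})=\lceil T_l(u)\rceil$. The first lemma shows that ties between blocks can always be broken admissibly.

\begin{lma}\label{order}
For all $\omega$ and $u\ge0$ there is $\sigma\in\Ord$ with $T_{\sigma_1}(u)\ge\cdots\ge T_{\sigma_m}(u)$. In particular, every approximate cube is $\sigma$-ordered for some $\sigma\in\Ord$.
\end{lma}

\begin{proof}
Any two blocks have different ratios for some letter, so there is $c\in\Gamma$ with distinct coordinates. For all but countably many $\varepsilon>0$, none of the functions $\gamma_k-\gamma_l+\varepsilon(c_k-c_l)$, $k\ne l$, vanishes identically on an interval $[n,n+1]$. These functions then have only countably many zeros. So we can choose $(\varepsilon,u')$ arbitrarily close to $(0,u)$, with $u'>\varepsilon\max_lc_l$, such that the times $\xi_l=T_l(u'-\varepsilon c_l)$ are distinct. If $\xi_{\sigma_1}>\cdots>\xi_{\sigma_m}$, then the vectors
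\[
v^m=\frac{\varepsilon c+\gamma(\xi_{\sigma_m})}{u'},\qquad v^l=\frac{\gamma(\xi_{\sigma_l})-\gamma(\xi_{\sigma_{l+1}})}{u'}\quad(l<m)
\]
show that $\sigma\in\Ord$. Now let $(\varepsilon,u')\to(0,u)$ along a sequence on which $\sigma$ is constant, and use the continuity of the $T_l$.
\end{proof}

\begin{lma}\label{boxes}
Distinct approximate cubes of scale $r$ have boxes with disjoint interiors. If every $I_l^\sigma$, $\sigma\in\Ord$, is strongly separated, then the distance between these boxes is $\gtrsim r$.
\end{lma}

\begin{proof}
Let $\omega'\notin Q(\omega,r)$, let $n$ be least with $\omega'_n\notin E_n$, and put $J=J_n$. The set $J$ is separated by Lemma \ref{order}. Since the sets $J_k$ decrease with $k$, the maps $S^J_{\omega|n-1}$ and $S^J_{\omega'|n-1}$ are equal; call this map $g$. Its ratio in each block of $J$ exceeds $r$, so $L_l(\omega',r)\ge n$ for $l\in J$. The two boxes therefore project under $\pi_J$ into $gS^J_{\omega_n}(X_J)$ and $gS^J_{\omega'_n}(X_J)$ respectively. Both claims follow, because $S^J_{\omega_n}\ne S^J_{\omega_n'}$.
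\end{proof}

By comparing volumes, a ball of radius $r$ meets $O(1)$ boxes of scale $r$. Also, if $\tau(\omega')$ is an interior point of $\widehat Q$, then $\omega'\in Q$.

We will use twice the observation that every vector in $\Gamma$ is within distance $O(1)$ of $\chi(z)$ for some word $z$. To see this, round down the coefficients $a_i$.

\begin{lma}\label{insert}
Let $\sigma\in\Ord$ and let $w_1,\dots,w_m$ be finite words. For all small $R$ there is $\omega$ such that, writing $L^l=L_{\sigma_l}(\omega,R)$, each word $w_l$ occupies the positions $L^l+1,\dots,L^l+|w_l|$ of $\omega$, and $L^l+|w_l|\le L^{l-1}$ for $l\ge2$.
\end{lma}

\begin{proof}
Put $u=-\log R$. Take $v^l$ as in the definition of admissibility, and words $z_l$ with $\chi(z_l)=uv^l+O(1)$. Any $\omega$ beginning with $z_m\cdots z_1$ has $L^l=|z_m\cdots z_l|+O(1)$. Since $v^l\ne0$, the gaps $L^{l-1}-L^l$ tend to infinity as $R\to0$. For $l=m,\dots,1$ in turn, overwrite the letters following the current position $L^l$ by $w_l$. This leaves $L^l,\dots,L^m$ and the words already inserted unchanged, and it moves the other $L^k$ by an amount bounded independently of $R$.
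\end{proof}

We now define the local measures. For $E\subseteq D$ and $i\in E$, let $s_l^\sigma(i,E)$ be the similarity dimension of the fibre \eqref{fibre} with $D$ replaced by $E$. Clearly $s_l^\sigma(i,E)\le s_l^\sigma(i)$. Choose a random letter of $E$ by selecting its components in the blocks $\sigma_1,\dots,\sigma_m$ in turn. If the first $l-1$ components agree with those of $i\in E$, select each map of the corresponding fibre with probability equal to its ratio raised to the power $s_l^\sigma(i,E)$. Let $q^{\sigma,E}$ be the law of this letter. For $E=D$ it is the coordinate-wise natural vector of \cite{FK}, which generalises the coordinate uniform measure of \cite{FH}. For an approximate cube $Q=\prod_nE_n$ and any $\sigma\in\Ord$, define a probability measure on $Q$ by
\[
\nu_Q^\sigma=\prod_{n\ge1}q^{\sigma,E_n}.
\]

For the estimates below, let $0<r\le R\le1$. Write $J_n,E_n$ for the data of $Q=Q(\omega,R)$, and $J_n',E_n'$ for the data of $Q'=Q(\omega,r)$. Then $J_n\subseteq J'_n$ and $\nu_Q^\sigma(Q')=\prod_nq^{\sigma,E_n}(E_n')$. For every block $l$,
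\begin{equation}\label{ratio}
\prod_{n:\,l\in J_n'\setminus J_n}\lambda_l(\omega_n)=\frac{\lambda_l(\omega|L_l(\omega,r))}{\lambda_l(\omega|L_l(\omega,R))}\in\left[\frac{\lambda r}{R},\frac{r}{\lambda R}\right].
\end{equation}

\subsection{Upper bound for Assouad dimension}\label{upperA}

\begin{prop}\label{propA}
The sponge satisfies $(\mathrm A_s)$ with $s=\max_{\sigma\in\Ord}\overline s(\sigma)$.
\end{prop}

\begin{proof}
Suppose that the \emph{smaller} cube $Q'$ is $\sigma$-ordered. Then each $J_n'$ is an initial segment of $\sigma$, so $q^{\sigma,E_n}(E_n')$ is the probability of prescribed outcomes in the first few selections. If $\sigma_l\in J_n$, all letters of $E_n$ have the same component in block $\sigma_l$, so that selection is forced. Hence
\begin{equation}\label{exact}
\nu_Q^\sigma(Q')=\prod_{l=1}^m\ \prod_{n:\,\sigma_l\in J_n'\setminus J_n}\lambda_{\sigma_l}(\omega_n)^{s_l^\sigma(\omega_n,E_n)}\ge\left(\frac{\lambda r}{R}\right)^{\overline s(\sigma)},
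\end{equation}
where we used $s_l^\sigma(\omega_n,E_n)\le\max_is_l^\sigma(i)$ and \eqref{ratio}.

Given $x$ and $R$, let $\alpha$ be the average of the measures $\nu_Q^\sigma\circ\tau^{-1}$ over all $\sigma\in\Ord$ and over the $O(1)$ cubes $Q$ of scale $R$ whose boxes meet $B(x,R)$. Let $y=\tau(\omega)\in B(x,R)$. Then $Q(\omega,R)$ is one of these cubes, $\tau(Q(\omega,r))\subseteq B(y,r)$, and $Q(\omega,r)$ is $\sigma$-ordered for some $\sigma\in\Ord$ by Lemma \ref{order}. So \eqref{exact} gives $\alpha(B(y,r))\gtrsim(r/R)^s$.
\end{proof}

It follows that there are at most $O((R/r)^s)$ disjoint balls of radius $r$ centred in $K\cap B(x,R)$. Therefore $\da K\le\max_{\sigma\in\Ord}\overline s(\sigma)$.

\subsection{Lower bound for Assouad dimension}

As in \cite{FH}, we place a run of an extremal letter after each stopping position.

\begin{prop}\label{extremal}
Let $\sigma\in\Ord$, let $i_1,\dots,i_m\in D$, and put $\vartheta=\sum_ls_l^\sigma(i_l)$. There is $c>0$ such that for each $\rho\in(0,1)$ one can find $x\in K$, $R\le1$ and an approximate cube $Q$ with
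\[
K\cap B(x,cR)\subseteq\tau(Q)\subseteq K\cap B(x,R)\qquad\text{and}\qquad N_{\rho R}(\tau(Q))\asymp\rho^{-\vartheta}.
\]
\end{prop}

\begin{proof}
Choose $N$ with $(\max_{l,i}\lambda_l(i))^N\le\rho$. Apply Lemma \ref{insert} to the words $w_l=w_*i_l^N$, obtaining $R$ and $\omega$. Put $Q=Q(\omega,R)$ and $x=\tau(\omega)$. In block $\sigma_l$, the point $x$ lies in $S^{\sigma_l}_{\omega|L^l}S^{\sigma_l}_{w_*}(X_{\sigma_l})$. By \eqref{interior}, the ball $B(x,cR)$ lies in the interior of $\widehat Q$ for some $c>0$ depending only on the maps. This gives the first inclusion, and the second is clear.

Let $\omega'\in Q$ and $Q'=Q(\omega',\rho R)$. By the choice of $N$,
\[
L^l\le L_{\sigma_l}(\omega',\rho R)\le L^l+|w_l|,
\]
so $Q'$ is $\sigma$-ordered and the equality in \eqref{exact} applies to $\omega'$. If $\sigma_l\in J'_n\setminus J_n$, then $n$ is one of the positions occupied by $w_l$ in $\omega$, and $J_n=I^\sigma_{l-1}$. Hence $s_l^\sigma(\omega'_n,E_n)=s_l^\sigma(\omega_n)$, which equals $s_l^\sigma(i_l)$ for all but at most $|w_*|$ of these $n$. By \eqref{ratio}, $\nu_Q^\sigma(Q')\asymp\rho^\vartheta$. So $Q$ contains $\asymp\rho^{-\vartheta}$ cubes of scale $\rho R$, and Lemma \ref{boxes} turns this into the covering estimate.
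\end{proof}

Choose each $i_l$ to maximise $s_l^\sigma$, and let $\rho\to0$. We obtain $\da K\ge\overline s(\sigma)$ for every $\sigma\in\Ord$.

\subsection{Lower bound for lower dimension}

\begin{prop}\label{propL}
The sponge satisfies $(\mathrm L_t)$ with $t=\min_{\sigma\in\Ord}\underline s(\sigma)$.
\end{prop}

\begin{proof}
Given $x$ and $R$, let $Q$ be a cube of scale $R$ with $x\in\tau(Q)$. This time choose $\sigma\in\Ord$ so that the \emph{larger} cube $Q$ is $\sigma$-ordered. Let $Q'=Q(\omega,r)\subseteq Q$ be arbitrary.

Fix $n$ and write $J_n=I_k^\sigma$. For $l>k$, the fibres of letters of $E_n$ are the same whether they are formed in $E_n$ or in $D$. Consider the $l$-th selection in the definition of $q^{\sigma,E_n}$, where $\sigma_l\in J'_n\setminus J_n$, so that $l>k$. Whatever the earlier selections were, the probability of selecting $S^{\sigma_l}_{\omega_n}$ is either zero or at most $\lambda_{\sigma_l}(\omega_n)^{\min_is_l^\sigma(i)}$. A letter of $E'_n$ requires all of these selections. Multiplying over $l$ and $n$, and using \eqref{ratio}, we get
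\[
\nu_Q^\sigma(Q')\le\left(\frac{r}{\lambda R}\right)^{\underline s(\sigma)}\lesssim\left(\frac rR\right)^t.
\]
A ball of radius $r$ meets $O(1)$ boxes of scale $r$, so $\beta=\nu_Q^\sigma\circ\tau^{-1}$ has the required property.
\end{proof}

Hence $N_r(K\cap B(x,R))\gtrsim(R/r)^t$, and $\dl K\ge\min_{\sigma\in\Ord}\underline s(\sigma)$.

\subsection{Upper bound for lower dimension}\label{upperL}

Apply Proposition \ref{extremal} with each $i_l$ minimising $s_l^\sigma$. For every $\rho$ it gives a ball centred in $K$ with $N_{\rho R}(K\cap B(x,cR))\lesssim\rho^{-\underline s(\sigma)}$. Thus $\dl K\le\underline s(\sigma)$ for all $\sigma\in\Ord$, and Theorem \ref{main} is proved. \qed

\subsection{Sharp measures}\label{sharpproof}

Theorem \ref{sharp} follows at once from Theorems \ref{main} and \ref{criterion} and Propositions \ref{propA} and \ref{propL}. It remains to prove Theorem \ref{criterion}. In this subsection implied constants may depend on $F$, $s$ and $t$.

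\medskip\noindent\emph{Necessity.} Suppose $\mu$ satisfies \eqref{hom}. The upper inequality there also holds for $R>1$, since $F\subseteq B(x,1)$. Let $\alpha$ and $\beta$ be the normalised restrictions of $\mu$ to $B(x,2R)$ and $B(x,R)$. If $y\in F\cap B(x,R)$ and $r\le R$, then $B(y,r)\subseteq B(x,2R)\subseteq B(y,3R)$, which gives $(\mathrm A_s)$. If $y\in F$ and $B(y,r)$ meets $B(x,R)$, then
\[
\mu(B(y,r))\lesssim(r/R)^t\mu(B(y,R))\le(r/R)^t\mu(B(x,3R))\lesssim(r/R)^t\mu(B(x,R)),
\]
which gives $(\mathrm L_t)$.

\medskip\noindent\emph{Sufficiency.} Let $C$ be a constant for both conditions. Suppose first that $t=s$. Then $(\mathrm A_s)$ gives $N_r(F\cap B(x,R))\lesssim(R/r)^s$. Together with $(\mathrm L_s)$ and the mass distribution principle, this yields $\mathcal H^s(F\cap B(x,R))\asymp R^s$. So the normalised restriction of $\mathcal H^s$ to $F$ works.

Now let $t<s$. As in \cite{VK,BG}, we pass mass down a sequence of nets. The constructions there lose a constant factor at each level, and so miss the endpoint. We avoid this loss by using two potentials, which satisfy exact inequalities with respect to a partition of unity.

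\medskip\noindent\emph{Step 1: partitions of unity.} Let $0<\rho\le1/10$, to be fixed in Step 3, and put $r_k=\rho^k$. Let $V_k$ be a maximal subset of $F$ whose points are more than $r_k$ apart. We regard the levels $V_k$ as disjoint. The set $V_0$ is a single point, and a ball of radius $ar_k$ contains at most $(2a+1)^d$ points of $V_k$. For $v\in V_k$ and $x\in F$, define
\[
b_v(x)=\max\{0,2-|x-v|/r_k\}^{s+1},\qquad\theta_v(x)=b_v(x)\Big/\sum_{w\in V_k}b_w(x).
\]
The denominator lies between $1$ and $5^d2^{s+1}$. So $\sum_{v\in V_k}\theta_v=1$, and $\theta_v$ vanishes outside $B(v,2r_k)$. Moreover, there are $c_0,C_0>0$, independent of $\rho$, with
\begin{align}
\theta_v(x)&\ge c_0&&\text{if }|x-v|\le r_k,\label{th1}\\
\theta_v(x)&\le C_0\big(\theta_v(x')+\rho^{s+1}\big)&&\text{if }|x-x'|\le10r_{k+1}.\label{th2}
\end{align}
The second estimate follows from $(a+b)^{s+1}\le2^{s+1}(a^{s+1}+b^{s+1})$. Call $v'\in V_{k+1}$ a \emph{child} of $v$ if $\theta_v(v')>0$. All descendants of $v$ lie in $B(v,3r_k)$.

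Fix a depth $n$. Put $\Theta_v=\theta_v$ for $v\in V_n$, and $\Theta_v=\sum_{v'\in V_{k+1}}\theta_v(v')\Theta_{v'}$ for $v\in V_k$ with $k<n$. By induction, the $\Theta_v$ sum to $1$ on each level, and on $F$ we have
\begin{equation}\label{Theta}
c_0\mathbf 1_{B(v,r_k/2)}\le\Theta_v\le\mathbf 1_{B(v,3r_k)}\qquad(v\in V_k).
\end{equation}
For the lower bound, note that if $|x-v|\le r_k/2$ and $\Theta_{v'}(x)>0$, then $|v'-v|\le r_k$, so \eqref{th1} applies.

\medskip\noindent\emph{Step 2: potentials.} On $V_n$ put $\phi=r_n^s$ and $\psi=r_n^t$. For $v\in V_k$ with $k<n$, put
\[
\phi(v)=\max\Big\{r_k^s,\sum_{v'\in V_{k+1}}\theta_v(v')\phi(v')\Big\},\qquad
\psi(v)=\min\Big\{r_k^t,\sum_{v'\in V_{k+1}}\theta_v(v')\psi(v')\Big\}.
\]
We claim that, with $C_1=6^sC/c_0$,
\begin{equation}\label{pot}
r_k^s\le\phi(v)\le C_1r_k^s,\qquad C_1^{-1}r_k^t\le\psi(v)\le r_k^t\qquad(v\in V_k).
\end{equation}
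Fix $v\in V_k$. Take $\alpha$ from $(\mathrm A_s)$ for the ball with centre $v$ and radius $\min\{1,3r_k\}$, and put $h(w)=C_1r_k^s\int\Theta_w\,d\alpha$. Then $h(w)=\sum_{w'}\theta_w(w')h(w')$ at levels less than $n$. If $w\in V_j$ is $v$ or a descendant of $v$, then \eqref{Theta} gives
\[
h(w)\ge C_1r_k^sc_0\,\alpha(B(w,r_j/2))\ge r_j^s.
\]
By backward induction from level $n$, we have $\phi\le h$ at all these vertices. In particular $\phi(v)\le h(v)\le C_1r_k^s$.

Similarly, take $\beta$ from $(\mathrm L_t)$ for $B(v,r_k/2)$, and put $h(w)=6^{-t}C^{-1}r_k^t\int\Theta_w\,d\beta$. For $w\in V_j$ we have $\beta(B(w,3r_j))\le C(6r_j/r_k)^t$, so $h(w)\le r_j^t$. Backward induction gives $\psi\ge h$, and $h(v)\ge C_1^{-1}r_k^t$ by \eqref{Theta}. This proves \eqref{pot}.

\medskip\noindent\emph{Step 3: distributing the mass.} Since $c_0,C_0,C_1$ do not depend on $\rho$ or $n$, we can fix $\rho$ so that
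\begin{equation}\label{rho}
C_1^2\rho^{s-t}\le1\qquad\text{and}\qquad5^dC_0C_1^2c_0^{-1}\rho\le\tfrac12.
\end{equation}
For $v\in V_k$ and $v'\in V_{k+1}$ we then have $\phi(v')/\phi(v)\le\psi(v')/\psi(v)$. The sums of these two ratios against $\theta_v(v')$ are at most $1$ and at least $1$ respectively. So there is $\kappa_v\in[0,1]$ for which
\[
f(v,v')=\kappa_v\frac{\phi(v')}{\phi(v)}+(1-\kappa_v)\frac{\psi(v')}{\psi(v)}
\quad\text{satisfies}\quad\sum_{v'\in V_{k+1}}\theta_v(v')f(v,v')=1.
\]
By \eqref{pot}, for all $v',w'\in V_{k+1}$,
\begin{equation}\label{f}
C_1^{-1}\rho^s\le f(v,v')\le C_1,\qquad f(v,v')\le C_1f(v,w').
\end{equation}
Give mass $1$ to the point of $V_0$, and let each $v$ pass the proportion $\theta_v(v')f(v,v')$ of its mass to $v'$. The resulting masses are
\[
M(v')=\sum_{v\in V_k}M(v)\theta_v(v')f(v,v').
\]

\medskip\noindent\emph{Step 4: neighbours have comparable mass.} With $H=2C_0C_1$, we claim that
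\begin{equation}\label{harnack}
M(v)\le HM(w)\qquad(v,w\in V_k,\ |v-w|\le10r_k).
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and let $v',w'\in V_{k+1}$ with $|v'-w'|\le10r_{k+1}$. Choose $u\in V_k$ with $|u-w'|\le r_k$. By \eqref{th1} and \eqref{f}, $M(w')\ge c_0C_1^{-1}\rho^sM(u)$. The vertex $v'$ has at most $5^d$ parents. They lie within $4r_k$ of $u$, so each has mass at most $HM(u)$. By \eqref{th2}, \eqref{f} and \eqref{rho},
\begin{align*}
M(v')&\le C_0C_1M(w')+5^dC_0C_1\rho^{s+1}HM(u)\\
&\le(C_0C_1+H/2)M(w')=HM(w').
\end{align*}

\medskip\noindent\emph{Step 5: conclusion.} Since $f(v,v')$ lies between the two ratios defining it,
\[
\frac{M(v')}{\phi(v')}\ge\sum_{v\in V_k}\theta_v(v')\frac{M(v)}{\phi(v)},\qquad
\frac{M(v')}{\psi(v')}\le\sum_{v\in V_k}\theta_v(v')\frac{M(v)}{\psi(v)}.
\]
Both right hand sides are averages over the parents of $v'$. So for $k\le j\le n$, every $w\in V_j$ has an ancestor in $V_k$ at which $M/\phi$ is no larger than at $w$, and one at which $M/\psi$ is no smaller. For $x\in F$, let $v_k(x)$ be a nearest point of $V_k$. The ancestors of $v_j(x)$ in $V_k$ lie within $5r_k$ of $v_k(x)$. Hence \eqref{pot} and \eqref{harnack} give
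\begin{equation}\label{scaling}
\frac1{HC_1}\left(\frac{r_j}{r_k}\right)^s\le\frac{M(v_j(x))}{M(v_k(x))}\le HC_1\left(\frac{r_j}{r_k}\right)^t.
\end{equation}

Let $\mu_n=\sum_{w\in V_n}M(w)\delta_w$, a probability measure on $F$. Mass moves a distance at most $3r_k$ after level $k$, so by \eqref{harnack}
\[
M(v_k(x))\le\mu_n(B(x,4r_k))\le\mu_n(B(x,5r_k))\le17^dH\,M(v_k(x)).
\]
Let $n\to\infty$ along a subsequence on which $\mu_n$ converges weakly to some $\mu$, and on which every $M(v)$ converges. The limiting masses are positive and satisfy \eqref{scaling}, and $\mu(B(x,4r_k))\asymp M(v_k(x))$ for all $x\in F$ and $k\ge0$. Thus $\mu$ has support $F$. Every radius in $(0,1]$ lies between $4r_{k+1}$ and $4r_k$ for some $k$, so \eqref{scaling} gives \eqref{hom}. \qed

\subsection{Bernoulli measures}\label{bernproof}

We prove Theorem \ref{bernoulli}. Here constants may also depend on $p$. Fix $\omega$ and define a continuous function by
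\[
G(u)=-\int_0^\infty\log p_{\{l:\,T_l(u)>\xi\}}(\omega_{\lceil\xi\rceil})\,d\xi.
\]
We have $p^{\mathbb N}(Q(\omega,e^{-u}))=\prod_np_{J_n}(\omega_n)$. Also $\{l:T_l(u)>\xi\}=J_{\lceil\xi\rceil}$ for $\xi$ outside at most $m$ unit intervals. Hence $p^{\mathbb N}(Q(\omega,e^{-u}))\asymp e^{-G(u)}$.

Outside a discrete set of $u$, the numbers $\lceil T_l(u)\rceil$ and the order relations between the $T_l(u)$ are locally constant. Near such a $u$, with $\sigma\in\Ord$ from Lemma \ref{order},
\[
G(u)=-\sum_{l=1}^m\int_0^{T_{\sigma_l}(u)}\log\frac{p_{I_l^\sigma}(\omega_{\lceil\xi\rceil})}{p_{I_{l-1}^\sigma}(\omega_{\lceil\xi\rceil})}\,d\xi,
\qquad\text{so}\qquad
G'(u)=\sum_{l=1}^me_l^\sigma\big(\omega_{\lceil T_{\sigma_l}(u)\rceil}\big).
\]
Therefore $t(u_2-u_1)\le G(u_2)-G(u_1)\le s(u_2-u_1)$ for $u_1<u_2$. By Lemma \ref{boxes} there is $c>0$ with
\[
\tau^{-1}B(\tau(\omega),cr)\subseteq Q(\omega,r)\subseteq\tau^{-1}B(\tau(\omega),r).
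\]
So $\mu_p(B(\tau(\omega),e^{-u}))\asymp e^{-G(u)}$, and \eqref{hom} follows.

Finally, given $\sigma\in\Ord$ and letters $i_1,\dots,i_m$, apply Lemma \ref{insert} with $w_l=i_l^N$. For the resulting $\omega$, we have $G'=\sum_le_l^\sigma(i_l)$ on an interval whose length tends to infinity with $N$. Choosing $\sigma$ and the $i_l$ extremally shows that neither exponent can be improved. \qed

\subsection{Overlapping projections}\label{overproof}

We prove Theorem \ref{overlap}. Fix $\varepsilon>0$ and write $a_l=\da\pi_{l^c}K$. The boxes $S_w([0,1]^d)$ with $w\in W_l(\delta)$ have disjoint interiors, since none of these words is a prefix of another.

\medskip\noindent\emph{Upper bound.} Here constants may depend on $\varepsilon$. Let $x\in K$ and $r<R\le 1$. Follow a coding of a point of $K\cap B(x,R)$ until some block first has ratio at most $r$. This places the point in a box $S_w([0,1]^d)$ with all sides greater than $\lambda r$, where $w\in W_l(r)$ for some $l$. Fix $l$, and cover $\pi_{l^c}K\cap B(\pi_{l^c}x,R)$ by $O((R/r)^{a_l+\varepsilon})$ sets $P$ of diameter at most $r$. The part of such a box lying over $P$ has diameter at most $r$. So it suffices to show that, for each $P$, only $O((R/r)^{\Delta_l+\varepsilon})$ of these boxes meet $P\times B(\pi_lx,R)$.

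Take a grid of mesh $\lambda r$, translated so that its points avoid the boundaries of all the boxes $S_w^{l^c}(X_{l^c})$. Each box being counted projects onto a set containing one of $O(1)$ grid points $\zeta$ near $P$. Fix $\zeta$, and write the corresponding words as $w=w'w''$ with $w'\in W_l(R)$. The point $\zeta$ is interior to every $S_{w'}^{l^c}(X_{l^c})$, so the cubes $S^l_{w'}(X_l)$ have disjoint interiors. They have sides in $(\lambda R,R]$ and meet $B(\pi_lx,R)$, so there are $O(1)$ choices of $w'$. For each of them there are at most $Z_l(r/\lambda_l(w'))\lesssim(R/r)^{\Delta_l+\varepsilon}$ choices of $w''$, as required.

\medskip\noindent\emph{Lower bound.} We align copies of a large configuration in the projection by pigeonholing, an idea taken from \cite{AR}. We then use the hypothesis on $\Gamma$ to correct the shape. Fix $l$. By the definition of $a_l$, there are arbitrarily small $\rho$ with $1/\rho\in\mathbb N$ for which the following holds. For some $\kappa\in(0,1]$ there is a set $E\subseteq K$ of at least $\rho^{-a_l+\varepsilon}$ points, whose images under $\pi_{l^c}$ have mutual distances in $[\rho\kappa/2,2\kappa]$. Fix such $\rho$, $\kappa$ and $E$.

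Suppose that $\Delta_l>3\varepsilon$. Choose a very small $\delta$, and at least $\delta^{-\Delta_l+\varepsilon}$ words of $W_l(\delta)$ whose boxes $S_w^{l^c}(X_{l^c})$ share a point. These words have only $O(|\log\delta|^{\#D})$ different linear parts. Keep those with the most common linear part, and call its ratios $\eta_1,\dots,\eta_m$. In a block $j\ne l$, the translation parts of these maps differ by at most $\eta_j$. At the cost of a further factor $O(\kappa^{-d})$, we may assume that they differ by at most $\kappa\eta_j/2$. If $\delta$ is small, we are left with a family $W$ of at least $\delta^{-\Delta_l+2\varepsilon}$ words.

For $w\in W$, the interiors of the boxes $S_w^{l^c}(X_{l^c})$ intersect pairwise. So the cubes $S_w^l(X_l)$ have disjoint interiors, and the points $S_w^l(0)$ are at least $\eta_l$ apart. Let $n$ be largest with $\rho^n\ge\eta_l$. Each cube of the grid of mesh $\rho^n$ contains at most $(1+1/\rho)^d$ of these points. So, for small $\delta$, the points occupy at least $2^d\rho^{-n(\Delta_l-3\varepsilon)}$ such cubes. Hence for some $0\le k<n$, some grid cube of side $\rho^k$ has at least $\rho^{-\Delta_l+3\varepsilon}$ occupied subcubes of side $\rho^{k+1}$. Sorting these subcubes by their indices modulo $4$, we find $W'\subseteq W$ with
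\[
\#W'\ge4^{-d}\rho^{-\Delta_l+3\varepsilon},
\]
whose points $S_w^l(0)$ have mutual distances in $[3\rho^{k+1},\rho^k]$. If instead $\Delta_l\le3\varepsilon$, let $W'$ consist of any one word, with ratios $\eta_j$, and put $k=0$.

Put $E^*=\bigcup_{w\in W'}S_w(E)\subseteq K$. Set $b_l=\rho^k$, and $b_j=\kappa\eta_j$ for $j\ne l$. Any two points of $E^*$ differ by at most $3b_j$ in every block $j$, and by at least $\rho b_j/2$ in some block $j$. Also $\#E^*\ge4^{-d}\rho^{-a_l-\Delta_l+4\varepsilon}$.

Since $(1,\dots,1)$ is interior to $\Gamma$, the vector $(u+\log b_j)_j$ belongs to $\Gamma$ for large $u$. So there is a word $z$ with $\lambda_j(z)b_j\asymp e^{-u}$ for all $j$. The set $S_z(E^*)\subseteq K$ has diameter $\lesssim e^{-u}$, and its points are $\gtrsim\rho e^{-u}$ apart, with constants independent of $\rho$. Letting $\rho\to0$ gives $\da K\ge a_l+\Delta_l-4\varepsilon$. \qed

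\section{Further discussion and examples}

\subsection{Lyapunov orderings are not enough}\label{example}

Consider four maps on $[0,1]^4$ with the following diagonal entries and translations:
\[
\begin{array}{lll}
S_1:&(4^{-1},4^{-2},4^{-5},4^{-4}),&(0,0,0,0),\\
S_2:&(4^{-1},4^{-2},4^{-5},4^{-4}),&(3/8,1/4,1/4,1/4),\\
S_3:&(4^{-2},4^{-1},4^{-4},4^{-5}),&(3/4,3/4,1/2,1/2),\\
S_4:&(4^{-2},4^{-1},4^{-4},4^{-5}),&(3/4,3/4,3/4,3/4).
\end{array}
\]
This is a Bara\'nski sponge with four blocks, and every set of blocks is strongly separated. The cone $\Gamma$ is generated by $A=(1,2,5,4)$ and $B=(2,1,4,5)$. Every non-zero $v\in\Gamma$ has $\max\{v_1,v_2\}<\min\{v_3,v_4\}$ and $v_2-v_1=v_3-v_4$. So the Lyapunov orderings are $(1,2,4,3)$ and $(2,1,3,4)$. However, the vectors
\[
v^4=B/5,\qquad v^3=B/20,\qquad v^2=3A/8,\qquad v^1=A/8
\]
show that $(1,2,3,4)$ is admissible, and by symmetry so is $(2,1,4,3)$. There are no other admissible orderings.

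The first fibre has dimension $\log_4(1+\sqrt2)$ if $\sigma_1=1$, and $1/2$ if $\sigma_1=2$. The second and fourth fibres are single maps. The largest third fibre has dimension $1/8$ if $\sigma_3=3$, and $1/10$ if $\sigma_3=4$, while the smallest is a single map. By Theorem \ref{main},
\[
\da K=\log_4(1+\sqrt2)+\tfrac18\approx0.761,\qquad\dl K=\tfrac12.
\]
The Lyapunov orderings alone would give only $\log_4(1+\sqrt2)+\frac1{10}\approx0.736$ for the Assouad dimension.

For the uniform vector $p$, we have $\max_ie_1^\sigma(i)=1$ if $\sigma_1=1$, and $1/2$ if $\sigma_1=2$. The other three maxima are the same as for the fibres. By Theorem \ref{bernoulli}, the optimal upper exponent of $\mu_p$ is $9/8$. The lower bound in \cite{FK} uses only Lyapunov orderings, and equals $11/10$. So the two bounds in \cite{FK} can differ, and the answer to the first part of \cite[Question 2.6]{FK} is negative.

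\subsection{A sharp measure without a doubling Bernoulli measure}

The carpet on the $2\times4$ grid with digits $(0,1)$, $(1,1)$ and $(1,3)$ has no fully supported doubling Bernoulli measure \cite[Section 4.2]{FH}. Its lower and Assouad dimensions are $1$ and $3/2$, and by Theorem \ref{sharp} it nevertheless carries a $(1,3/2)$-homogeneous measure. In the same way, the Bara\'nski carpets with a dimension gap in \cite{FK} carry sharp measures, although the exponents of their Bernoulli measures stay bounded away from the Assouad dimension.

\subsection{Open questions}

When principal projections overlap, our results are incomplete. Theorem \ref{overlap} does not address the lower dimension. Its proof also needs the freedom to turn a box of any shape into a cube, which is lost under a coordinate ordering.

\begin{ques}
Suppose that $m\ge3$, that the boxes $S_i((0,1)^d)$ are disjoint, and that $\lambda_1(i)>\cdots>\lambda_m(i)$ for all $i$. Is it true that $\da K=\da\pi_{m^c}K+\Delta_m$?
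\end{ques}

We have also not treated maps which permute the axes. Theorem \ref{criterion} applies to any compact set, but we do not know whether its hypotheses hold at the endpoints in that setting.

\begin{ques}
What are the Assouad and lower dimensions of sponges generated by generalised permutation matrices, and do these sponges carry sharp measures?
\end{ques}

\end{document}
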